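\documentclass[oneside,reqno]{amsart}

\usepackage[totalheight=20 true cm, totalwidth=15 true cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\loc}{\mathbf{Loc}}
\newcommand{\Eh}{\mathcal{E}}

\title[On the proalgebraic Seifert-van Kampen theorem]{On the proalgebraic Seifert-van Kampen theorem and limits of general linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Deninger and Wibmer proved a Seifert-van Kampen theorem for the proalgebraic fundamental group of an arbitrary connected topological space, using fibre products of Tannakian categories.

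We give a short direct proof. Every affine group scheme over a field is an iterated limit of general linear groups, so a pushout can be recognized from its morphisms to these groups. The theorem then follows by gluing one local system and one isomorphism.
\end{abstract}

\maketitle

Motivated by the work of Kucharczyk and Scholze \cite{KS}, Deninger \cite{D} attached to every field $k$ and every pointed connected topological space $(X,x)$ an affine group scheme $\pi_k(X,x)$ over $k$. Its finite dimensional representations correspond to the local systems on $X$. No local hypothesis is imposed on $X$, so this group cannot in general be described by loops. Nevertheless, Deninger and Wibmer \cite[Theorem~3.2]{DW} showed that
\[
\pi_k(X,x)\simeq \pi_k(U_1,x)*_{\pi_k(U_1\cap U_2,x)}\pi_k(U_2,x)
\]
whenever $X$ is covered by two connected open sets $U_1,U_2$ whose intersection is connected and contains $x$. The right hand side is the amalgamated free product, that is, the pushout in the category of all affine group schemes over $k$.

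The work in their proof lies in the passage from categories to groups \cite[Section~1]{DW}. They show that a fibre product of neutralized Tannakian categories is again Tannakian, establish its $2$-categorical universal property, and translate the latter by means of the correspondence between morphisms of groups and isomorphism classes of tensor functors. The later treatments known to us stay within this framework. Hai, dos Santos and Thinh \cite[Section~2.1]{HST} rely on \cite{DW}. Binder and Katz \cite[Section~2.2]{BK} use Tannakian descent categories, following the approach of Stix \cite{Stix} for Galois categories.

In this note we verify the universal property of the pushout directly. The target groups $G$ for which it holds form a class that is closed under limits. Every affine algebraic group is the equalizer of two morphisms $\GL_n\times\GL_m\rightrightarrows\GL_N$, so it is enough to treat the general linear groups, and for these the universal property is just the gluing of sheaves. Thus we build no auxiliary category and no tensor functor, we check no compatibility with tensor products, and we never have to recover $G$ from its representations. Tannakian theory enters only through the definition of $\pi_k$, and no result of \cite{DW} is used.

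The ingredients are classical, and our contribution is to combine them in this way. The gluing argument is the linear version of Grothendieck's proof of the usual Seifert-van Kampen theorem by pointed coverings, see \cite[Chapter~14]{F}. The description of a subgroup as the stabilizer of a subspace is Chevalley's, see \cite[16.1]{W}. Together with a passage to the limit, it also underlies the reconstruction theorem \cite[Proposition~2.8]{DM}. Writing a stabilizer as the equalizer of two conjugate morphisms is a device from the theory of epimorphic subgroups, see Bien and Borel \cite{BB} and Brion \cite[proof of Theorem~1]{B}.

The note is arranged as follows. Section~\ref{sec:1} contains the reduction to general linear groups and Section~\ref{sec:2} completes the proof of the theorem. Section~\ref{sec:3} is not needed for the proof. It shows that the same method handles coverings by any number of open sets and gives the existence of amalgamated free products in general.

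\medskip

\noindent{\bf Conventions.} We fix an arbitrary field $k$. As in \cite{DW}, a \emph{$k$-group} is an affine group scheme over $k$. It need not be reduced or of finite type. For a $k$-vector space $V$ and a commutative $k$-algebra $R$ we put $V_R=V\otimes_kR$. If $V$ is finite dimensional, possibly zero, $\GL_V$ denotes its general linear group. A \emph{local system} is a locally constant sheaf of finite dimensional $k$-vector spaces.

\section{Limits of general linear groups}\label{sec:1}

The purpose of this section is to show that pushouts of $k$-groups can be tested on the groups $\GL_V$. We quote two elementary facts from \cite[3.3 and 3.4]{W}.
\begin{enumerate}
\item[(A)] Every finite subset of a representation of a $k$-group is contained in a finite dimensional subrepresentation.
\item[(B)] Every $k$-group is a projective limit of closed subgroup schemes of general linear groups.
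\end{enumerate}

\begin{lemma}\label{lemma:equalizer}
Every closed subgroup scheme $G$ of $\GL_n$ is isomorphic to the equalizer of two morphisms of $k$-groups $\GL_n\times\GL_m\rightrightarrows\GL_N$, for suitable $m$ and $N$.
\end{lemma}

\begin{proof}
We begin with Chevalley's argument. Let $I\subseteq k[\GL_n]$ be the ideal of $G$, and let $\GL_n$ act on $k[\GL_n]$ by right translation, $(ga)(h)=a(hg)$. Since $I$ is finitely generated, (A) provides a finite dimensional subrepresentation $V$ such that $W=V\cap I$ generates $I$. For every $k$-algebra $R$ and every $g\in\GL_n(R)$, acting on $V_R$ as $g_V$, we have
\begin{equation}\label{eq:stabilizer}
g\in G(R)\iff g_V(W_R)=W_R.
\end{equation}
Indeed, translation by $g\in G(R)$ maps $I_R$ onto itself, and hence also $W_R=V_R\cap I_R$. Conversely, if $g_V(W_R)=W_R$, then $a(g)=(g_Va)(1)=0$ for all $a\in W$, because the elements of $I_R$ vanish at $1$. As $W$ generates $I$, this means that $g\in G(R)$.

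Now let $\iota\colon W\to V$ be the inclusion. Define $\sigma\colon\GL_n\times\GL_W\to\GL_{V\oplus W}$ and $u\in\GL_{V\oplus W}(k)$ by
\[
\sigma(g,t)=\begin{pmatrix}g_V&0\\0&t\end{pmatrix},\qquad
u=\begin{pmatrix}1&\iota\\0&1\end{pmatrix}.
\]
The morphisms $\sigma$ and $u\sigma u^{-1}$ agree on an $R$-point $(g,t)$ if and only if $g_V\iota=\iota t$, that is, if and only if $g_V(W_R)=W_R$ and $t$ is the restriction of $g_V$ to $W_R$. By \eqref{eq:stabilizer}, the first projection maps their equalizer isomorphically onto $G$.
\end{proof}

Consider a commutative square of $k$-groups
\begin{equation}\label{eq:square}
\vcenter{\xymatrix{
G_0\ar[r]\ar[d]&G_1\ar[d]\\
G_2\ar[r]&P.
}}
\end{equation}
By definition, it is a pushout if the restriction map
\[
r_G\colon\Hom(P,G)\longrightarrow\Hom(G_1,G)\times_{\Hom(G_0,G)}\Hom(G_2,G)
\]
is bijective for every $k$-group $G$. Here and below, ``restriction'' means composition with an arrow of the square. The arrows need not be injective.

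\begin{prop}\label{prop:test}
If $r_{\GL_V}$ is bijective for every finite dimensional $k$-vector space $V$, then \eqref{eq:square} is a pushout.
\end{prop}

\begin{proof}
The map $r_G$ is natural in $G$, and its source and target both take limits of $k$-groups to limits of sets. Hence the class of all $G$ for which $r_G$ is bijective is closed under isomorphisms, products, equalizers and projective limits. It contains the general linear groups by assumption, their closed subgroup schemes by Lemma~\ref{lemma:equalizer}, and all $k$-groups by (B).
\end{proof}

\begin{rem}
The factor $\GL_m$ in Lemma~\ref{lemma:equalizer} is what makes this formal argument possible, because the inclusion $G\subseteq\GL_n$ itself need not be an equalizer. For instance, two morphisms on $\GL_2$ that agree on the upper triangular subgroup are equal \cite[Section~1]{B}.
\end{rem}

\section{Gluing local systems and the Seifert-van Kampen theorem}\label{sec:2}

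We now recall the definition of the proalgebraic fundamental group and prove the theorem.

Let $(Y,x)$ be a pointed connected topological space and let $\loc_k(Y)$ be its category of local systems. The $k$-group $\pi_k(Y,x)$ is defined as the Tannakian dual of $\loc_k(Y)$ with respect to the stalk at $x$. Thus it acts on the stalks $\Eh_x$, and $\Eh\mapsto\Eh_x$ is an equivalence
\begin{equation}\label{eq:definition}
\loc_k(Y)\xrightarrow{\ \sim\ }\Rep(\pi_k(Y,x))
\end{equation}
with the category of finite dimensional representations (\cite[Proposition~2.1]{D}, \cite[Theorem~2.11]{DM}). For a connected subspace $U\subseteq Y$ containing $x$, the morphism $\pi_k(U,x)\to\pi_k(Y,x)$ is defined by letting $\pi_k(U,x)$ act on $\Eh_x=(\Eh|_U)_x$.

Fix a finite dimensional $k$-vector space $V$. A \emph{framed} local system on $Y$ is a local system $\Eh$ together with a linear identification $\Eh_x=V$. Its \emph{monodromy} is the resulting morphism $\pi_k(Y,x)\to\GL_V$. A \emph{framed isomorphism} is an isomorphism of local systems whose stalk at $x$ is $\id_V$. Since \eqref{eq:definition} is essentially surjective and fully faithful, we have:
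\begin{enumerate}
\item[(i)] Every morphism $\pi_k(Y,x)\to\GL_V$ is the monodromy of a framed local system.
\item[(ii)] Two framed local systems have the same monodromy if and only if there is a framed isomorphism between them. This isomorphism is then unique.
\end{enumerate}
By definition, the monodromy of $\Eh|_U$ is the restriction of the monodromy of $\Eh$ to $\pi_k(U,x)$.

\begin{theo}[Deninger--Wibmer]\label{theo:main}
Let $X$ be a topological space covered by connected open subsets $U_1$ and $U_2$. Suppose that $U_0=U_1\cap U_2$ is connected and let $x\in U_0$. Then the commutative square
\[
\xymatrix{
\pi_k(U_0,x)\ar[r]\ar[d]&\pi_k(U_1,x)\ar[d]\\
\pi_k(U_2,x)\ar[r]&\pi_k(X,x)
}
\]
induced by the inclusions is a pushout in the category of $k$-groups.
\end{theo}

\begin{proof}
Let $\rho_i\colon\pi_k(U_i,x)\to\GL_V$ $(i=1,2)$ be morphisms with the same restriction to $\pi_k(U_0,x)$. By Proposition~\ref{prop:test}, it suffices to show that exactly one morphism $\pi_k(X,x)\to\GL_V$ restricts to $\rho_1$ and $\rho_2$.

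\emph{Existence.} By (i), $\rho_i$ is the monodromy of a framed local system $\Eh_i$ on $U_i$. By (ii), there is a framed isomorphism $\Eh_1|_{U_0}\to\Eh_2|_{U_0}$. Gluing $\Eh_1$ and $\Eh_2$ along it gives a framed local system on $X$, whose monodromy restricts to $\rho_1$ and $\rho_2$.

\emph{Uniqueness.} By (i), any two such morphisms are the monodromies of framed local systems $\Eh$ and $\Eh'$ on $X$. By (ii), there are framed isomorphisms $\Eh|_{U_i}\to\Eh'|_{U_i}$ for $i=1,2$, and they agree on $U_0$ by the uniqueness in (ii). They glue to a framed isomorphism $\Eh\to\Eh'$, so the two monodromies are equal.
\end{proof}

\section{General coverings and amalgamated free products}\label{sec:3}

This section records two further applications of the method. The first extends Theorem~\ref{theo:main} to any number of open sets.

\begin{prop}\label{prop:coverings}
Let $(U_i)_{i\in J}$ be an open covering of a pointed space $(X,x)$ such that $U_i\cap U_j\cap U_l$ is connected and contains $x$ for all $i,j,l\in J$, not necessarily distinct. Then $\pi_k(X,x)$ is the colimit of the diagram of $k$-groups formed by the morphisms
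\[
\pi_k(U_i,x)\longleftarrow\pi_k(U_i\cap U_j,x)\longrightarrow\pi_k(U_j,x)\qquad(i,j\in J).
\]
\end{prop}

\begin{proof}
The functor sending $G$ to the set of compatible families of morphisms $\rho_i\colon\pi_k(U_i,x)\to G$ preserves limits. As in Proposition~\ref{prop:test}, it therefore suffices to extend such a family uniquely to $\pi_k(X,x)$ when $G=\GL_V$. By (i) and (ii), there are framed local systems $\Eh_i$ on $U_i$ with monodromy $\rho_i$ and framed isomorphisms $c_{ij}\colon\Eh_j|_{U_i\cap U_j}\to\Eh_i|_{U_i\cap U_j}$. The uniqueness in (ii) gives $c_{ij}c_{jl}=c_{il}$ on $U_i\cap U_j\cap U_l$. So the $\Eh_i$ glue to a framed local system on $X$, whose monodromy restricts to every $\rho_i$.

If $\Eh$ and $\Eh'$ both have this property, then the framed isomorphisms $\Eh|_{U_i}\to\Eh'|_{U_i}$ given by (ii) agree on the connected sets $U_i\cap U_j$. Hence they glue, and $\Eh$ and $\Eh'$ have the same monodromy.
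\end{proof}

The second application recovers \cite[Corollary~1.12]{DW}. The construction is the usual one from the adjoint functor theorem.

\begin{prop}\label{prop:existence}
Any two morphisms of $k$-groups $G_0\to G_1$ and $G_0\to G_2$ have a pushout.
\end{prop}

\begin{proof}
Consider the set of all triples $(n,\rho_1,\rho_2)$, where $\rho_i\colon G_i\to\GL_n$ are morphisms with the same restriction to $G_0$. Let $Q$ be the product of the groups $\GL_n$ over this set, and let $j_i\colon G_i\to Q$ be the morphism with components $\rho_i$. Let $P$ be the intersection of all closed subgroup schemes of $Q$ through which $j_1$ and $j_2$ factor. We obtain a commutative square \eqref{eq:square}. The map $r_{\GL_n}$ is surjective, since each pair $(\rho_1,\rho_2)$ is the image of the corresponding projection. It is injective, since the equalizer of two morphisms with the same image under $r_{\GL_n}$ is a closed subgroup scheme of $P$ through which $j_1$ and $j_2$ factor, and hence equals $P$. Now apply Proposition~\ref{prop:test}.
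\end{proof}

\end{document}
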